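\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\newcommand{\ve}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T_\ve}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Homogenization of a biomechanical model for plant tissues\\ with ill-prepared initial data}
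\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We homogenize the plant tissue model of Piatnitski and Ptashnyk, which couples poroelastic cell walls and Stokes flow in the cells to strain-dependent chemical reactions. The known derivations of the macroscopic model need regular initial data that already contain the cell corrector. We treat unprepared data of finite energy. Viscous boundary layers destroy the fast elastic waves excited by such data, except for \emph{silent} waves, which solve an overdetermined cell problem. For strongly two-scale convergent data, the macroscopic model is valid for all admissible couplings if and only if the data are orthogonal to the periodic silent waves. If there are no silent waves, as is generically the case for analytic or smooth isotropic walls, the wall data need only converge weakly, without sub-cellular oscillation or concentration at the boundary. An example with spherical cells shows that no unconditional theorem holds.
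\end{abstract}

{\small\noindent\textbf{Key words.} Homogenization; two-scale convergence; ill-prepared data; poroelasticity; Stokes system; boundary layers; biomechanics of plant tissues.}

\section{Introduction}

The stiffness of a plant tissue comes from its cell walls, and the walls are chemically active. Calcium ions bind pectin chains together, the resulting cross-links carry load, and stretching breaks them again. Since the reactions respond to the local strain, a tissue-scale model has to predict the strain inside the individual walls as well as its average.

Piatnitski and Ptashnyk \cite{PP} described this feedback by Biot's equations in the walls, the Stokes system in the cells, and reaction-diffusion-convection equations for pectin, cross-links and calcium. They derived a macroscopic model as the cell size $\ve$ tends to zero. The decisive step is the strong two-scale convergence of the strain, which they obtain from convergence of energies. For this purpose the initial displacement is taken to solve an $\ve$-dependent equilibrium problem, so that it contains the cell corrector. Regularity of the data is also used, in order to differentiate the equations in time. An initial displacement as simple as $u_0(x)=x$ is excluded.

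Such a hypothesis looks unavoidable. Unprepared data excite elastic waves with frequency of order $1/\ve$ and strain of order one. The walls have no viscosity, and the viscosity in the cells is only of order $\ve^2$. If the waves persist, they change the averaged reaction rates. We show that as a rule they disappear at once, and we identify the exceptions. Call a Bloch wave of the traction-free wall \emph{silent} if its tangential displacement vanishes on the cell membranes. Our main result, Theorem~\ref{thm:main}, establishes the macroscopic model, with strong two-scale convergence of the strain, for finite-energy data in two cases.
\begin{itemize}
\item[(I)] The wall data converge strongly two-scale and are orthogonal to the periodic silent waves. This includes the data of \cite{PP}, whether or not silent waves exist.
\item[(II)] There are no silent waves, and the wall data converge weakly, without oscillating below the cell scale or concentrating at the outer boundary.
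\end{itemize}
In both cases the condition on silent waves is necessary (Corollary~\ref{cor:iff}). For analytic or smooth isotropic walls, a generic cell shape has no silent waves. On the other hand, there is a tissue with spherical cells and smooth moduli for which the macroscopic model gives the wrong concentrations when $u_0(x)=x$.

A wave that moves a membrane tangentially creates a thin viscous layer in the cell. We capture its effect by an interpolation inequality for solenoidal fields, and combine this with an observability estimate for the wall. The same inequality shows that the limit problem is smoothing. This yields uniqueness for the nonlinear limit problem in the energy space, where the usual contraction argument loses a derivative.

Homogenization of flow, mechanics and chemistry in cell tissues was carried out in \cite{JMN}, with reactions independent of the strain. Strain-dependent reactions in walls without inertia, where no waves occur, are studied in \cite{PS} and, for non-periodic microstructures, in \cite{Pt}. The result of \cite{PP} was extended to random tissues in \cite{PP2} under the same hypotheses on the data. These two papers are the closest to ours, and we use their energy argument for prepared data and their approach to the chemical equations. For the undamped wave equation it is known that unprepared data produce persistent oscillations \cite{BFM}; see also \cite{DGR}.

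The idea that viscous layers damp fast waves unless an overdetermined eigenvalue problem is solvable is due to Desjardins, Grenier, Lions and Masmoudi \cite{DGLM}, in the low Mach number limit. The high-frequency damping itself is classical in porous media acoustics \cite{JKD}. Other overdetermined Lam\'e problems arise in fluid-structure interaction \cite{DL,DNS}. Our genericity proof adapts the observation, familiar from the Pompeiu problem \cite{Wi}, that overdetermination forces extra regularity of the boundary.

Section~\ref{s:model} states the model and the hypotheses, and Section~\ref{s:apriori} gives estimates and existence. The macroscopic mechanical equations are derived in Section~\ref{s:mech}. Section~\ref{s:strong} contains the damping argument. The chemical equations are homogenized in Section~\ref{s:chem}. In Section~\ref{s:unique} we prove well-posedness of the limit problem and the main theorem. Section~\ref{s:sharp} deals with necessity and examples. Two standard proofs are placed in the Appendix. Statements of \cite{PP} are cited with the numbering of the arXiv version.

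\section{Microscopic model}\label{s:model}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, and let $Y$ be an open box with period lattice $\mathbb L$. The cell interior is a domain $Y_f$ with $\overline Y_f\subset Y$ and boundary $\Gamma$ of class $C^{1,1}$. The wall $Y_e=Y\setminus\overline Y_f$ is connected. A regular open part $\widetilde\Gamma\subset\Gamma$ is impermeable to calcium, and $\Gamma\setminus\widetilde\Gamma$ has non-empty interior. Put $\R^3_e=\R^3\setminus(\overline Y_f+\mathbb L)$.

Let $\Omega_f^\ve$ be the union of the sets $\ve(Y_f+\ell)$ over all $\ell\in\mathbb L$ with $\ve(\overline Y+\ell)\subset\Omega$. Define $\Gamma^\ve$ and $\widetilde\Gamma^\ve$ likewise, and set $\Omega^\ve_e=\Omega\setminus\overline{\Omega^\ve_f}$. The normal $n$ points out of the walls, and $\Pi_\tau=I-n\otimes n$.

The densities $b=(b_1,b_2,b_3)$ of the two pectins and of the cross-links, and the calcium density $c$, satisfy
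\begin{equation}\label{chem}
\begin{aligned}
&\partial_tb=\dv(D_b\nabla b)+g_b(c,b,\be(u)),\qquad \partial_tc=\dv(D_e\nabla c)+g_e(c,b,\be(u))&&\text{in }\Omega^\ve_e,\\
&\partial_tc=\dv(D_f\nabla c-\cG(v)c)+g_f(c)&&\text{in }\Omega^\ve_f,\\
&D_b\nabla b\cdot n=\ve P(b)&&\text{on }\Gamma^\ve,\\
&D_b\nabla b\cdot n=F_b(b),\qquad D_e\nabla c\cdot n=F_c(c)&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
The density $c$ and its flux are continuous across $\Gamma^\ve\setminus\widetilde\Gamma^\ve$, and both one-sided fluxes vanish on $\widetilde\Gamma^\ve$. The wall displacement $u$, the pore pressure $p$, the fluid velocity $v$ and the fluid stress $\sigma_f=\ve^2\mu\,\be(v)-p_fI$ satisfy
\begin{equation}\label{mech}
\begin{aligned}
&\rho_e\partial_t^2u-\dv(E^\ve\be(u))+\nabla p=0,\qquad \rho_p\partial_tp-\dv(K^\ve\nabla p-\partial_tu)=0&&\text{in }\Omega^\ve_e,\\
&\rho_f\partial_tv-\dv\sigma_f=0,\qquad\dv v=0&&\text{in }\Omega^\ve_f,\\
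&(E^\ve\be(u)-pI)n=\sigma_fn,\qquad n\cdot\sigma_fn=-p&&\text{on }\Gamma^\ve,\\
&\Pi_\tau\partial_tu=\Pi_\tau v,\qquad(\partial_tu-K^\ve\nabla p)\cdot n=v\cdot n&&\text{on }\Gamma^\ve,\\
&E^\ve\be(u)n=F_u,\qquad(K^\ve\nabla p-\partial_tu)\cdot n=F_p&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
Here $\be$ is the symmetric gradient. The constants $\rho_e,\rho_p,\rho_f,\mu,D_e,D_f$ are positive, and $D_b$ is a positive diagonal matrix. At $t=0$ we prescribe $(u,\partial_tu,v,p,b,c)=(u_0^\ve,u_1^\ve,v_0^\ve,p_0^\ve,b_0,c_0)$.

Unmarked norms and scalar products are those of $L^2$ on the domain of the function. Integrals in $y$ over parts of $Y$ are divided by $|Y|$, and $\vartheta_e,\vartheta_f,\vartheta_\Gamma$ denote the resulting measures of $Y_e,Y_f,\Gamma$. A tilde denotes the usual linear extension from the walls into the cells. It is bounded, uniformly in $\ve$, for each of $\|\cdot\|$, $\|\nabla\cdot\|$ and $\|\be(\cdot)\|$ \cite{OSY}. Hence the Korn, Sobolev and outer trace inequalities on $\Omega_e^\ve$ are uniform. We write $\T$ for the unfolding operator \cite{CDDGZ}. Weak two-scale convergence means weak $L^2$ convergence of the unfolded functions. Strong two-scale convergence means that the $L^2$ norms of the original functions also converge to the norm of the limit.

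\begin{itemize}
\item[\bf A1.] $E^\ve=E(x/\ve,\cF(b_3))$, where $E\in C_{\rm per}(Y;C^2_b(\R))$ has the symmetries of elasticity and is uniformly positive on symmetric matrices, and
\[
\cF(\beta)(t,x)=\int_0^t\kappa(t-s)\beta(s,x)\,ds,\qquad \kappa\ge0\text{ smooth},\quad\kappa(0)=0.
\]
We put $E_0(y)=E(y,0)$.
\item[\bf A2.] $K^\ve=K(x,x/\ve)$, where $K\in C(\overline\Omega;L^\infty_{\rm per}(Y))$ is uniformly positive. For every $T$, $F_u\in H^2(0,T;L^2(\partial\Omega))$ and $F_p\in H^1(0,T;L^2(\partial\Omega))$.
\item[\bf A3.] $\cG$ is bounded and Lipschitz.
\item[\bf A4.] $g_f,P,F_b,F_c$ are locally Lipschitz with at most linear growth. For $g=(g_b,g_e)$ and values $r,r'\in\R^4_+$ of $(c,b)$,
\begin{gather*}
|g(r,\xi)|\le C(1+|r|)(1+|\xi|),\\
|g(r,\xi)-g(r',\xi')|\le C(1+|r|+|r'|)\big[(1+|\xi|+|\xi'|)|r-r'|+|\xi-\xi'|\big].
\end{gather*}
The reaction and flux terms of each species are non-negative when its density vanishes.
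\item[\bf A5.] $b_0,c_0\in L^\infty(\Omega)$ are non-negative. The norms $\|u_0^\ve\|_{H^1}$, $\|u_1^\ve\|$, $\|p_0^\ve\|$ are bounded, and $\tilde u_0^\ve\to u_0$ in $L^2(\Omega)$. The zero extensions of $u_1^\ve$ and $p_0^\ve$ converge weakly to $\vartheta_eu_1$ and $\vartheta_ep_0$. Finally, $\dv v_0^\ve=0$ and $v_0^\ve\to v_0(x,y)$ strongly two-scale.
\end{itemize}
Assumptions A1--A4 follow from those of \cite{PP}. Up to subsequences, A5 asks only for bounded energy norms in the walls, and it contains no compatibility conditions. If $0\le\beta\le\bar b$, the tensor $E^\ve=E(x/\ve,\cF(\beta))$ satisfies
\begin{equation}\label{Et}
|E^\ve-E_0(x/\ve)|\le Ct^2,\qquad|\partial_tE^\ve|\le Ct,\qquad|\partial_t^2E^\ve|\le C,\qquad C=C(\bar b,T).
\end{equation}

\begin{definition}
A \emph{silent mode} is a non-zero $W\in H^1_{\rm loc}(\overline{\R^3_e};\mathbb C^3)$ such that, for some $\omega>0$ and $\theta\in\R^3$, we have $W(y+\ell)=e^{i\theta\cdot\ell}W(y)$ for all $\ell\in\mathbb L$, and
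\begin{equation}\label{silent}
-\dv_y(E_0\be_y(W))=\rho_e\omega^2W\ \text{ in }\R^3_e,\qquad E_0\be_y(W)n=0,\quad\Pi_\tau W=0\ \text{ on }\partial\R^3_e.
\end{equation}
We denote by $\cS$ the closed span in $L^2(Y_e)$ of the periodic silent modes.
\end{definition}

The two cases of the introduction are as follows.
\begin{itemize}
\item[\bf (I)] $\be(u_0^\ve)\to S_0(x,y)$ and $u_1^\ve\to w_0(x,y)$ strongly two-scale, and for every periodic silent mode $W$,
\begin{equation}\label{orth}
\int_{Y_e}E_0S_0:\be_y(W)\,dy=\int_{Y_e}w_0\cdot W\,dy=0\quad\text{for a.e. }x\in\Omega.
\end{equation}
\item[\bf (II)] There are no silent modes. For every $\delta>0$ there are a finite-dimensional space $F\subset L^2(Y_e)$ and a compact set $\Omega'\subset\Omega$ such that $f^\ve=(\be(u_0^\ve),u_1^\ve)$ satisfies
\begin{equation}\label{comp}
\limsup_{\ve\to0}\Big[\dist\big(\T f^\ve,L^2(\Omega;F)\big)+\|f^\ve\|_{L^2(\Omega_e^\ve\setminus\Omega')}\Big]\le\delta.
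\end{equation}
\end{itemize}

\begin{remark}
For the data of \cite{PP}, the stress $E_0S_0$ is in equilibrium on the cell and $w_0$ does not depend on $y$; see \cite[Remark 2.1]{PP}. Periodic silent modes have mean zero, so (I) holds. Condition \eqref{comp} is compactness in $y$ alone, and allows arbitrary variation from cell to cell. It holds for strongly two-scale convergent families. It also holds if $|f^\ve|^2$ is equi-integrable and $\ve\|\nabla f^\ve\|$ is bounded.
\end{remark}

Let $\cH$ be the space of $L^2$ triples $\Phi=(\phi,\eta,\psi)$, defined on $\Omega_e^\ve,\Omega_f^\ve,\Omega_e^\ve$ respectively, with $\dv\eta=0$. Let $\cV\subset\cH$ consist of the $H^1$ triples with $\Pi_\tau\phi=\Pi_\tau\eta$ on $\Gamma^\ve$. Write $[\phi,\eta]$ for the field equal to $\phi$ in the walls and to $\eta$ in the cells. For $X=(w,v,p)$ set
\begin{gather*}
m(X,\Phi)=\rho_e(w,\phi)+\rho_f(v,\eta)+\rho_p(p,\psi),\qquad a(t;u,\phi)=(E^\ve\be(u),\be(\phi)),\\
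d(X,\Phi)=\ve^2\mu(\be(v),\be(\eta))+(K^\ve\nabla p,\nabla\psi)+(\nabla\tilde p,[\phi,\eta])-([w,v],\nabla\tilde\psi).
\end{gather*}
The last two terms contain the interface integrals of \cite[Definition 2.4]{PP}. They do not depend on the choice of extensions, since $v$ and $\eta$ are solenoidal.

\begin{definition}
A weak solution of \eqref{mech} consists of $u\in C([0,T];H^1)$ and $X=(\partial_tu,v,p)\in C([0,T];\cH)$, taking the initial values, such that $v,p\in L^2(0,T;H^1)$, $\int_0^tX\,ds\in\cV$ for all $t$, and
\begin{equation}\label{weak}
\frac d{dt}m(X,\Phi)+a(t;u,\phi)+d(X,\Phi)=\langle f,\phi\rangle+\langle h,\Phi\rangle\qquad\text{for all }\Phi\in\cV,
\end{equation}
with $\langle f,\phi\rangle=\int_{\partial\Omega}F_u\cdot\phi$ and $\langle h,\Phi\rangle=\int_{\partial\Omega}F_p\psi$. A weak solution of \eqref{chem} is a bounded non-negative pair $b\in L^2(0,T;H^1(\Omega_e^\ve))$, $c\in L^2(0,T;H^1(\Omega\setminus\widetilde\Gamma^\ve))$ satisfying the usual integral identities.
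\end{definition}

The energy and the dissipation are $\cE=\frac12\big(m(X,X)+a(t;u,u)\big)$ and $\cD=d(X,X)$.

\section{A priori estimates and existence for the microscopic problem}\label{s:apriori}

We start with the inequality that accounts for the viscous layers. Put
\[
\mathbb V=\{\eta\in H^1(Y_f)^3:\dv\eta=0\},\qquad\mathbb V_0=\{\eta\in\mathbb V:\Pi_\tau\eta=0\text{ on }\Gamma\},\qquad\|z\|_*=\sup_{\eta\in\mathbb V_0}\frac{(z,\eta)}{\|\eta\|_{H^1}}.
\]

\begin{lemma}\label{l:int}
There is a bounded linear map $L:H^1(Y_f)^3\to\mathbb V$ with $Lz=\Pi_\tau z$ on $\Gamma$. The space $\mathbb V_0$ is $L^2$-dense in $\mathbb V$. For all $z\in\mathbb V$,
\begin{equation}\label{int}
\|z\|^2\le C\|z\|_{H^1}\|z\|_*,\qquad\|z\|^2+\|z\|_{L^2(\Gamma)}^2\le C\|z\|_{H^1}^{3/2}\|z\|_*^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We use Bogovski\u\i's operator in the following form \cite[Section III.3]{Ga}. There is a linear map $\mathcal B$ from $\{g\in H^1(Y_f)^3:g\cdot n=0\}$ to $H^1_0(Y_f)^3$ with $\dv\mathcal Bg=\dv g$, $\|\mathcal Bg\|\le C\|g\|$ and $\|\mathcal Bg\|_{H^1}\le C\|\dv g\|$.

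Extend $\Pi_\tau$ to a Lipschitz matrix field on $Y_f$. For $0<\delta\le1$ set $g=(1-\dist(\cdot,\Gamma)/\delta)_+\Pi_\tau z$ and $L_\delta z=g-\mathcal Bg$. Then $L_\delta z\in\mathbb V$ has trace $\Pi_\tau z$. By the multiplicative trace inequality, the integral of $|z|^2$ over the $\delta$-neighbourhood of $\Gamma$ is at most $C\delta\|z\|\|z\|_{H^1}$. Therefore
\[
\|L_\delta z\|^2\le C\delta\|z\|\|z\|_{H^1},\qquad\|L_\delta z\|_{H^1}^2\le C\|z\|_{H^1}^2+C\delta^{-1}\|z\|\|z\|_{H^1}.
\]
Take $L=L_1$. For $z\in\mathbb V$ we have $z-L_\delta z\in\mathbb V_0$, which gives the density. Now choose $\delta=\delta_0\|z\|/\|z\|_{H^1}$, with a fixed $\delta_0$ so small that $\|L_\delta z\|\le\frac12\|z\|$. Then $\|L_\delta z\|_{H^1}\le C\|z\|_{H^1}$, and
\[
\tfrac12\|z\|^2\le(z,z-L_\delta z)\le C\|z\|_*\|z\|_{H^1}.
\]
The second inequality follows, since its left side is at most $C\|z\|\|z\|_{H^1}$.
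\end{proof}

By H\"older's inequality, \eqref{int} may be summed over cells or integrated in $x$. For a field $\phi$ on the walls, $L\phi$ means $L\tilde\phi$, taken cell by cell. As $\mathbb V$ is dense in the solenoidal $L^2$ fields on $Y_f$, the lemma also shows that $\cV$ is dense in $\cH$.

Next we consider \eqref{weak} with a given tensor satisfying \eqref{Et} and with general sources. Let $\|f\|_a$, $\|h\|_m$ and $\|h\|_d$ be the norms dual to
\[
\big(\|\phi\|^2+a(0;\phi,\phi)\big)^{1/2},\qquad m(\Phi,\Phi)^{1/2},\qquad\big(m(\Phi,\Phi)+d(\Phi,\Phi)\big)^{1/2}.
\]
A prime denotes a time derivative. The next lemma uses only the following structure: $a\ge0$ is symmetric with $|a'|+|a''|\le Ca$; $d\ge0$ is bounded in the norm defined by $m+d$; and $\cV$ is dense in $\cH$ and complete for $a+m+d$. It therefore also applies to the problems introduced in Sections~\ref{s:mech} and~\ref{s:strong}.

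\begin{lemma}\label{l:lin}
{\rm(a)} Let $h=h_1+h_2$, and let the right side of \eqref{est} be finite. Then \eqref{weak} has a unique weak solution. Uniqueness persists if continuity in time is replaced by boundedness. Moreover,
\begin{gather}
\cE(t)+\int_0^t\cD=\cE(0)+\int_0^t\Big(\tfrac12a'(u,u)+\langle h,X\rangle-\langle f',u\rangle\Big)+\langle f,u\rangle\Big|_0^t,\label{id}\\
\begin{aligned}
\sup_{[0,t]}\big(\cE^{1/2}+\|u\|\big)+\Big(\int_0^t\cD\Big)^{1/2}\le C\Big[&\cE(0)^{1/2}+\|u(0)\|+\|f(0)\|_a\\
&+\int_0^t\big(\|f'\|_a+\|h_1\|_m\big)+\Big(\int_0^t\|h_2\|_d^2\Big)^{1/2}\Big].
\end{aligned}\label{est}
\end{gather}
If $f=h=0$, then
\begin{equation}\label{mono}
\cE(t)+\int_s^t\cD\le C\cE(s)\qquad(0\le s\le t\le T).
\end{equation}
The constants do not depend on $\ve$.

{\rm(b)} Let $f$ be $W^{2,1}$ and $h$ be $H^1$ in time. Call the data \emph{compatible} if $X(0)\in\cV$ and \eqref{weak} at $t=0$ defines an element $X'(0)\in\cH$. Compatible data are dense in the energy space. For such data, $(u',X')$ is the weak solution of \eqref{weak} with sources $f'-a'(u,\cdot)$ and $h'$.
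\end{lemma}

For the loads $F_u,F_p$ and data satisfying A5, we estimate the load terms in \eqref{id} by the inequalities of Young and Gronwall, leaving the term with $a'$ as it stands. This gives
\begin{equation}\label{C0}
\|\be(u(t))\|^2\le C_0\Big(1+\int_0^t\!\!\int_{\Omega_e^\ve}|\partial_tE^\ve|\,|\be(u)|^2\Big),\qquad t\le T,
\end{equation}
where $C_0$ depends neither on $\ve$ nor on $\bar b$.

\begin{lemma}\label{l:chem}
Let $v\in L^2$ and $\be(u)$ be given, with $\|\be(u(t))\|\le N$ on $(0,T)$. Then \eqref{chem} has a unique weak solution $r=(c,b)$. It depends continuously in $L^2$ on $(\be(u),v)\in L^2$ within this class, and
\[
\|r\|_{L^\infty}+\|\nabla r\|_{L^2}+\sup_{0<s<T}s^{-1/2}\|r(\cdot+s)-r\|_{L^2(0,T-s;L^2)}\le B(N,T).
\]
Here $B$ is non-decreasing in both arguments and independent of $\ve$.
\end{lemma}

Lemmas~\ref{l:lin} and~\ref{l:chem} are proved in the Appendix. For $\bar b>0$, the \emph{truncated problem} is \eqref{chem}--\eqref{mech} with $\cF(\min\{b_3,\bar b\})$ in place of $\cF(b_3)$. The truncation is removed in Section~\ref{s:unique}.

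\begin{lemma}\label{l:ex}
The truncated problem has a weak solution for all $\ve$, $\bar b$ and $T$.
\end{lemma}

\begin{proof}
For $\beta$ in the convex set $\{0\le\beta\le\bar b\}\subset L^2((0,T)\times\Omega_e^\ve)$, solve \eqref{mech} with $\cF(\beta)$, then solve \eqref{chem}, and map $\beta$ to $\min\{b_3,\bar b\}$. By \eqref{est} and Lemma~\ref{l:chem}, the image is precompact.

Let $\beta_j\to\beta$, with tensors $E^\ve_j$ and $E^\ve$. The difference of the mechanical solutions has zero data and source $f_j=((E^\ve-E_j^\ve)\be(u),\be(\cdot))$, with $f_j(0)=0$. For compatible data, $\int\|f_j'\|_a\to0$ by dominated convergence, so the difference tends to zero in energy. By density and \eqref{est}, this holds for all data. The map is thus continuous, and Schauder's theorem applies.
\end{proof}

\section{Macroscopic equations for the flow velocity and elastic deformations}\label{s:mech}

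In this section and the next, $E^\ve=E(x/\ve,\cF(\beta^\ve))$ is given, where
\begin{equation}\label{beta}
0\le\beta^\ve\le\bar b,\qquad\|\beta^\ve-\beta\|_{L^2((0,T)\times\Omega_e^\ve)}\to0.
\end{equation}
We extend $\beta^\ve$ and $\beta$ by zero, and abbreviate $E=E(y,\cF(\beta))$.

The two-scale strain is $S(u)=\be(u)+\be_y(u^1)$, and the two-scale pressure gradient of $X=(w,v,p)$ is $G=\nabla p+\nabla_yp^1$. The periodic correctors solve
\begin{equation}\label{cell}
\int_{Y_e}ES(u):\be_y(\phi^1)\,dy=0,\qquad\int_{Y_e}KG\cdot\nabla_y\psi^1\,dy=\int_Y[w,v]\cdot\nabla_y\psi^1\,dy
\end{equation}
for all $\phi^1,\psi^1\in H^1_{\rm per}(Y)$, and $p^1$ is extended boundedly into $Y_f$. The limit problem is \eqref{weak} with data $(u_0,u_1,v_0,p_0)$ and
\begin{gather*}
\cV=\{(\phi,\eta,\psi)\in H^1(\Omega)^3\times L^2(\Omega;\mathbb V)\times H^1(\Omega):\ \Pi_\tau\eta=\Pi_\tau\phi\text{ on }\Omega\times\Gamma\},\\
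m(X,\Phi)=\vartheta_e\rho_e(w,\phi)+\rho_f(v,\eta)+\vartheta_e\rho_p(p,\psi),\\
a(t;u,\phi)=(ES(u),S(\phi))=:(E^{\rm hom}\be(u),\be(\phi)),\\
d(X,\Phi)=\mu(\be_y(v),\be_y(\eta))+(KG,\nabla\psi)_{\Omega\times Y_e}+(G,[\phi,\eta])_{\Omega\times Y}-([w,v],\nabla\psi)_{\Omega\times Y}.
\end{gather*}
By \eqref{cell}, $\cD=\mu\|\be_y(v)\|^2+(KG,G)_{\Omega\times Y_e}$ and $a'(u,u)=(\partial_tE\,S(u),S(u))$. Since $\R^3_e$ is connected, $\cD$ controls $\nabla p$ and $\nabla_yp^1$, and $a$ controls $\be(u)$. The tensor $E^{\rm hom}$ and the map $\be(u)\mapsto S(u)$ are $C_b^2$ functions of $\cF(\beta)$. Hence Lemma~\ref{l:lin} applies, and \eqref{C0} holds with $S(u)$ in place of $\be(u)$. In differential form this is the system of \cite[Theorem 5.2]{PP}:
\begin{equation}\label{Mech}
\begin{aligned}
&\vartheta_e\rho_e\partial_t^2u-\dv(E^{\rm hom}\be(u))+\nabla p+\rho_f\int_{Y_f}\partial_tv\,dy=0&&\text{in }\Omega,\\
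&\vartheta_e\rho_p\partial_tp-\dv\Big(\int_{Y_e}(KG-\partial_tu)\,dy-\int_{Y_f}v\,dy\Big)=0&&\text{in }\Omega,\\
&\rho_f\partial_tv-\dv_y(\mu\be_y(v)-\pi_fI)+\nabla p=0,\qquad\dv_yv=0&&\text{in }\Omega\times Y_f,\\
&\Pi_\tau v=\Pi_\tau\partial_tu,\qquad n\cdot(\mu\be_y(v)-\pi_fI)n=-p^1&&\text{on }\Omega\times\Gamma,
\end{aligned}
\end{equation}
with traction $F_u$ and flux $F_p$ on $\partial\Omega$. We call the data \emph{prepared} if $\cE^\ve(0)\to\cE(0)$, where $\cE^\ve$ and $\cE$ are the microscopic and limit energies.

\begin{theorem}\label{thm:weak}
Assume A1, A2, A5 and \eqref{beta}. Then $\tilde u^\ve\to u$ in $C([0,T];L^2(\Omega))$, and
\begin{align}
(\be(u^\ve),\partial_tu^\ve,v^\ve,p^\ve)&\to(S(u),\partial_tu,v,p),\label{cv1}\\
(\nabla p^\ve,\ve\be(v^\ve))&\to(G,\be_y(v))\label{cv2}
\end{align}
weakly two-scale on $(0,T)$, where $(u,v,p)$ solves \eqref{Mech}. For prepared data both convergences are strong.
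\end{theorem}

\begin{proof}
By \eqref{est} and two-scale compactness \cite{Al,CDDGZ}, a subsequence converges in this sense, with some correctors $u^1,p^1$. Moreover $\T v^\ve\rightharpoonup v$ in $L^2((0,T)\times\Omega;\mathbb V)$. Taking traces of the unfolded functions gives $\Pi_\tau(u(t)-u_0)=\Pi_\tau\int_0^tv$ on $\Omega\times\Gamma$.

Multiply \eqref{weak} by a smooth function of $t$ vanishing at $T$, and integrate by parts in time. The unfolded coefficients converge boundedly in measure. First take $\phi=\ve\phi^1(x,x/\ve)$, $\eta=L\phi$ and $\psi=\ve\psi^1(x,x/\ve)$, with $\phi^1,\psi^1$ smooth and compactly supported in $x$. Then $\T\eta=O(\ve)$ in $H^1(Y_f)$, and the limit is \eqref{cell}.

Next take $\phi,\psi\in C^\infty(\overline\Omega)$. In the period with centre $x_\ve$ put
\[
\eta^\ve=\phi(x_\ve)+L(\phi-\phi(x_\ve))+\sum_j\alpha_j(x_\ve)\eta_j(x/\ve),\qquad\alpha_j\in C_0^\infty(\Omega),\ \eta_j\in\mathbb V_0,
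\]
where the sum is finite. The triple $(\phi,\eta^\ve,\psi)$ is admissible, and $\T\eta^\ve\to\phi+\sum\alpha_j\eta_j$ in $L^2(\Omega;\mathbb V)$. The limit triples are dense in the limit space $\cV$, so we obtain the limit equation with its initial values. By uniqueness the whole family converges.

For prepared data we follow \cite[Lemma 6.1]{PP}. Work on $(0,T+1)$ with the weight $\zeta=(T+1-t)e^{-\gamma t}$. Identity \eqref{id} gives
\[
\int\Big(-\zeta'\cE^\ve-\tfrac12\zeta a'(u^\ve,u^\ve)+\zeta\cD^\ve\Big)=\zeta(0)\big(\cE^\ve(0)-\langle F_u(0),u_0^\ve\rangle\big)+\int\big(\zeta\langle F_p,p^\ve\rangle-\langle(\zeta F_u)',u^\ve\rangle\big).
\]
The limit solution satisfies the same identity, and the right sides converge. For large $\gamma$ the left side is the integral of a positive definite quadratic form in the quantities \eqref{cv1}--\eqref{cv2}. The form is uniformly positive for $t\le T$, and its unfolded coefficients converge boundedly in measure. Weak convergence and convergence of these integrals imply strong convergence on $(0,T)$.
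\end{proof}

\section{Strong two-scale convergence for ill-prepared data}\label{s:strong}

On short time intervals, the pore pressure and the outer boundary have little effect on the fast waves. We therefore begin with the following model problem in the variable $y=x/\ve$:
\begin{equation}\label{model}
\frac d{dt}\big[\rho_e(U',\phi)+\rho_f(V,\eta)\big]+\ve^{-2}(E^\sharp\be_y(U),\be_y(\phi))+\mu(\be_y(V),\be_y(\eta))=0.
\end{equation}
As before, $V$ and $\eta$ are solenoidal in the cells, and their tangential traces match those of $U'$ and $\phi$. We need two versions.
\begin{itemize}
\item In the \emph{periodic case}, the wall is $O=\R^3_e/\mathbb L$ and $E^\sharp=E_0$.
\item In the \emph{whole-space case}, $O=\R^3_e$ carries the measure $\ve^3dy$, and $E^\sharp=E(y,\cF(\beta^\ve)(t,\ve y))$. Here we always assume that there are no silent modes.
\end{itemize}
Let $A=-\dv_y(E_0\be_y(\cdot))$ be the traction-free operator on $O$. We write $\|\cdot\|_\Gamma$ for the $L^2$ norm on $\partial O$, with the same scaling of the measure, and $\cE^\sharp$ for the energy of \eqref{model}.

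\begin{lemma}\label{l:obs}
For every $\Lambda$ there is $C_\Lambda$ such that, for $|\lambda|\le\Lambda$,
\begin{equation}\label{obs}
\|\phi\|_{H^1}\le C_\Lambda\big(\|(A-\rho_e\lambda^2)\phi\|_{(H^1)'}+\|\Pi_\tau\phi\|_\Gamma\big).
\end{equation}
This holds for all $\phi\in H^1(O)$ in the whole-space case, and for all $\phi\in H^1(O)\cap\cS^\perp$ in the periodic case.
\end{lemma}

\begin{proof}
The Bloch transform decomposes the square of each norm in \eqref{obs} into an integral over $\theta$. It is thus enough to prove \eqref{obs} on $Y_e$ for $\theta$-quasi-periodic functions, uniformly for $\theta$ in a compact set. In the periodic case $\theta=0$.

Suppose that $\|\phi_j\|_{H^1(Y_e)}=1$ while the two norms on the right tend to zero. We may assume that $\theta_j\to\theta$, $\lambda_j\to\lambda$, and $\phi_j\to\phi$ weakly in $H^1$ and strongly in $L^2$. Test with $e^{i(\theta_j-\theta)\cdot y}\psi$, where $\psi$ is $\theta$-quasi-periodic. This shows that $\phi$ solves \eqref{silent} with $\omega=|\lambda|$.

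If $\lambda\ne0$, then $\phi=0$ by hypothesis. If $\lambda=0$, then $\phi$ is a bounded rigid motion of $\R^3_e$, hence a constant. A constant that is normal to the closed surface $\Gamma$ everywhere is zero. In both cases $\phi_j\to0$ in $L^2$. Testing with $\phi_j$ gives $\be_y(\phi_j)\to0$, which contradicts Korn's inequality.
\end{proof}

In the next lemma, $M$ measures regularity at the cell scale and $\sigma$ measures smallness in a weak norm.

\begin{lemma}\label{l:damp}
Let $(U,V)$ solve \eqref{model} with $U(0)=U_0\in D(A)$, $U'(0)=U_1$ and $V(0)=0$. Suppose that $\Pi_\tau U_1=0$ on $\partial O$ and
\begin{equation}\label{data}
\begin{gathered}
\|\be_y(U_0)\|+\|AU_0\|\le\ve M,\qquad\|U_1\|_{H^1}\le M,\qquad\|U_0\|\le\sigma M,\\
|(U_1,\phi)|\le\sigma M\big(\|\phi\|+\ve^{-1}\|\be_y(\phi)\|\big)\quad\text{for all }\phi\in H^1(O).
\end{gathered}
\end{equation}
In the periodic case suppose also that $U_0,U_1\in\cS^\perp$. Then, for $\ve\le\sigma\le s^2\le1$ and $\Lambda\ge1$,
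\begin{equation}\label{damp}
\cE^\sharp(s)\le M^2\Big[C\Lambda^{-2}+C_\Lambda\big(s^4+\sigma^{1/2}/s\big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
All integrals in time are over $(0,1)$ unless stated otherwise.

\emph{Step 1: three energy estimates.} The data are compatible, with $U''(0)=-AU_0/(\rho_e\ve^2)$ and $V'(0)=0$. Lemma~\ref{l:lin} and Korn's inequality in the cells give
\begin{equation}\label{e12}
\sup_t\big(\cE^\sharp+\|\ve U''\|^2\big)+\int\big(\|V\|_{H^1}^2+\|\ve V'\|_{H^1}^2\big)\le CM^2.
\end{equation}
Put $Z=\int_0^tU$ and $z=LU_0+\int_0^tV$. Then $\Pi_\tau z=\Pi_\tau U$, and $\|LU_0\|_{H^1}\le C\sigma M$. Integrating \eqref{model} in time shows that $(Z,z)$ solves \eqref{model} with data $(0,U_0,LU_0)$ and right side
\[
\rho_e(U_1,\phi)+\ve^{-2}\Big(\int_0^t\partial_tE^\sharp\,\be_y(Z),\be_y(\phi)\Big)+\mu(\be_y(LU_0),\be_y(\eta)).
\]
Treat the first two terms as $f$ and the last as $h_2$ in \eqref{est}. Gronwall's inequality yields
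\begin{equation}\label{e0}
\sup_t\big(\|U\|^2+\|z\|^2\big)+\int\|\be_y(z)\|^2\le C\sigma^2M^2.
\end{equation}
Since $\|\be_y(U)\|\le C\ve M$, we also have $\|U\|_{H^1}\le C\sigma M$.

\emph{Step 2: the fluid almost does not move.} Test \eqref{model} and its integrated form with $\phi=0$ and $\eta\in\mathbb V_0$. This gives
\[
\|V'\|_*\le C\|\be_y(V)\|,\qquad\|V\|_*\le C\|\be_y(z-LU_0)\|.
\]
From \eqref{int}, \eqref{e12} and \eqref{e0} we conclude that
\begin{equation}\label{small}
\int\big(\|V\|^2+\|V\|_\Gamma^2\big)\le C\sigma^{1/2}M^2,\qquad\int\|\ve V'\|^2\le C\ve M^2.
\end{equation}

\emph{Step 3: kinetic energy of the wall.} Fix a non-zero $\chi_1\in C_0^\infty(0,1)$, and put $\chi(t)=\chi_1(t/s)$ and $q=\chi U$. Testing \eqref{model} with $(\phi,L\phi)$ gives $\rho_e\ve^2q''+Aq=\ve R$, where
\[
\begin{aligned}
\langle R,\phi\rangle={}&\ve\rho_e(2\chi'U'+\chi''U,\phi)+\ve^{-1}\chi\big((E_0-E^\sharp)\be_y(U),\be_y(\phi)\big)\\
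&-\ve\chi\big[\rho_f(V',L\phi)+\mu(\be_y(V),\be_y(L\phi))\big].
\end{aligned}
\]
By \eqref{Et} and \eqref{e12}--\eqref{small},
\[
\int\|R\|_{(H^1)'}^2\le CM^2\Big(\frac{\ve^2}s+\frac{\ve^2\sigma^2}{s^3}+s^5+\ve\Big)\le CM^2(s^5+\sigma^{1/2}).
\]
On the membranes $\Pi_\tau q'=\chi\Pi_\tau V+\chi'\Pi_\tau U$. The same estimates therefore give
\[
\int\|\Pi_\tau q'\|_\Gamma^2\le C\sigma^{1/2}M^2,\qquad\int\|\ve q''\|^2\le CsM^2.
\]
In the periodic case $U(t)\in\cS^\perp$ for all $t$. Indeed, for a periodic silent mode $W$ the pair $(W,0)$ is a test function, and so $(U,W)''+\ve^{-2}\omega^2(U,W)=0$.

Take the Fourier transform in time, with variable $\nu$. For $|\ve\nu|\le\Lambda$, Lemma~\ref{l:obs} gives
\[
|\nu|\,\|\hat q\|\le C_\Lambda\big(\Lambda\|\hat R\|_{(H^1)'}+|\nu|\,\|\Pi_\tau\hat q\|_\Gamma\big).
\]
For $|\ve\nu|>\Lambda$ we have $|\nu|\,\|\hat q\|\le\Lambda^{-1}\ve\nu^2\|\hat q\|$. Since $\chi U'=q'-\chi'U$, Plancherel's theorem yields
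\begin{equation}\label{kin}
\int\chi^2\|U'\|^2\le M^2\big[Cs\Lambda^{-2}+C_\Lambda(s^5+\sigma^{1/2})\big].
\end{equation}

\emph{Step 4: potential energy.} Testing \eqref{model} with $\chi^2(U,z)$ gives
\[
\begin{aligned}
\ve^{-2}\int\chi^2(E^\sharp\be_y(U),\be_y(U))={}&\int\chi^2\big(\rho_e\|U'\|^2+\rho_f\|V\|^2\big)\\
&+2\int\chi\chi'\big[\rho_e(U',U)+\rho_f(V,z)\big]-\mu\int\chi^2(\be_y(V),\be_y(z)).
\end{aligned}
\]
The second line is at most $C\sigma M^2$. Thus $\int\chi^2\cE^\sharp$ also obeys the bound \eqref{kin}. By \eqref{mono}, $s\,\cE^\sharp(s)\le C\int\chi^2\cE^\sharp$, and \eqref{damp} follows.
\end{proof}

We now return to the tissue. Fix a smooth periodic cut-off $\zeta$, equal to $1$ on $Y_f$ and to $0$ near $\partial Y$. For $\alpha\in C_0^\infty(\Omega)$ put $\alpha^\ve=\alpha+\zeta(x/\ve)(\alpha(x_\ve)-\alpha)$, where $x_\ve$ is the centre of the period containing $x$. The functions $\alpha^\ve$ are uniformly Lipschitz, are constant in each cell, and converge uniformly to $\alpha$.

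\begin{lemma}\label{l:loc}
In the setting of Lemma~\ref{l:damp}, let $\cE^\ve$ be the energy of the solution of \eqref{mech} with $F_u=F_p=0$ and data $(\alpha^\ve U_0(x/\ve),\alpha^\ve U_1(x/\ve),0,0)$. For small $\ve$,
\begin{equation}\label{loc}
\cE^\ve(s)^{1/2}\le C_\alpha\Big[\cE^\sharp(s)^{1/2}+M\big(\sigma+s^{1/2}+\iota\,s^3/\ve\big)\Big],
\end{equation}
where $\iota=1$ in the periodic case and $\iota=0$ in the whole-space case.
\end{lemma}

\begin{proof}
Regard $U$ and $V$ as functions of $x$. Since $\alpha^\ve$ is constant in the cells, $(\alpha^\ve\phi,\alpha^\ve\eta)$ is a test function in \eqref{model} for every $\Phi\in\cV$; in the periodic case one sums its translates. Hence $(u,v,p)=(\alpha^\ve U,\alpha^\ve V,0)$ solves \eqref{weak} with
\begin{gather*}
\langle f,\phi\rangle=\big(\alpha^\ve(E^\ve-E^\sharp)\be(U)+E^\ve(\nabla\alpha^\ve\odot U),\be(\phi)\big),\\
\langle h,\Phi\rangle=-(E^\sharp\be(U),\nabla\alpha^\ve\odot\phi)-(\alpha^\ve[U',V],\nabla\tilde\psi),
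\end{gather*}
where $\odot$ is the symmetric tensor product. The estimate for the differentiated problem in Step 1 also gives $\|\be(U')\|\le CM/\ve$ on the support of $\alpha^\ve$. With \eqref{Et} we obtain
\[
\|f(0)\|_a\le C_\alpha\sigma M,\qquad\|f'\|_a\le C_\alpha M(1+\iota\,t^2/\ve),\qquad\|h\|_d\le C_\alpha M.
\]
Now apply \eqref{est} to the difference of the two solutions, which has zero data.
\end{proof}

\begin{theorem}\label{thm:strong}
In Theorem~\ref{thm:weak}, assume in addition {\rm(I)} or {\rm(II)}. Then \eqref{cv1} holds strongly two-scale on $(0,T)$, and \eqref{cv2} holds strongly two-scale on $(t_0,T)$ for every $t_0>0$.
\end{theorem}

\begin{proof}
Choose $\bar u_0^\ve$ converging to $u_0$, with $\be(\bar u_0^\ve)\to S(u_0)|_{t=0}$ strongly two-scale. This is the usual first-order expansion, with the corrector approximated by smooth functions. The data $(\bar u_0^\ve,u_1,v_0^\ve,p_0)$ are prepared, so the corresponding solution converges strongly. The remainder has no loads, and its data $(r_0^\ve,r_1^\ve,0,\pi^\ve)$ satisfy $\|r_0^\ve\|\to0$, $r_1^\ve\rightharpoonup0$ and $\pi^\ve\rightharpoonup0$.

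Call a bounded family of data \emph{evanescent} if the unloaded solutions satisfy $\cE^\ve(t)\to0$ for every $t>0$. By \eqref{mono} and dominated convergence, it suffices to prove that the remainder is evanescent. Sums of evanescent families are evanescent. Again by \eqref{mono}, so is any family that can be approximated by evanescent ones in the seminorm $\limsup_\ve\cE^\ve(0)^{1/2}$.

\emph{Step 1: the pressure.} Let $p^\circ$ solve $\rho_p\partial_tp^\circ=\dv(K^\ve\nabla p^\circ)$ in $\Omega_e^\ve$, with no flux and $p^\circ(0)=\pi^\ve$. Its primitive $Q=\int_0^tp^\circ$ satisfies
\[
\rho_p(p^\circ,\psi)+(K^\ve\nabla Q,\nabla\psi)=\rho_p(\pi^\ve,\psi).
\]
By extension and Rellich's theorem, $\|\pi^\ve\|_{(H^1)'}\to0$. Taking $\psi=Q$ gives $Q\to0$ in $L^2(H^1)$, and then $p^\circ\to0$ in $L^2((H^1)')$. As $p^\circ$ is bounded in $L^2(H^1)$, it tends to zero in $L^2(L^2)$. Its norm decreases in time, so $\|p^\circ(s)\|\to0$ for each $s>0$.

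The triple $(0,0,p^\circ)$ solves \eqref{weak} with $\langle h_1,\Phi\rangle=(\nabla\tilde p^\circ,[\phi,\eta])$, and $\int_0^s\|h_1\|_m\le Cs^{1/2}$. For the data $(0,0,0,\pi^\ve)$ we therefore get $\limsup\cE^\ve(t)\le Cs$ for all $0<s\le t$. These data are evanescent.

\emph{Step 2: the wall data in case {\rm(I)}.} The strong two-scale limits of $\be(r_0^\ve)$ and $r_1^\ve$ have the form $\be_y(R_0)$ and $R_1$, where $R_0\in L^2(\Omega;H^1_{\rm per}(Y_e))$ and $\int_{Y_e}R_1\,dy=0$. By \eqref{orth}, \eqref{cell} and \eqref{silent}, both $R_0(x,\cdot)$ and $R_1(x,\cdot)$ lie in $\cS^\perp$.

The projection onto $\cS$ commutes with $A$, and so it is bounded in $H^1_{\rm per}$. Hence $D(A)\cap\cS^\perp$ is dense in $H^1_{\rm per}\cap\cS^\perp$. The projection also maps $H^1_{\rm per}$ into the closed subspace $\mathcal N=\{U\in H^1_{\rm per}:\Pi_\tau U=0\text{ on }\Gamma\}$, which is dense in $L^2$. Thus $\mathcal N\cap\cS^\perp$ is $L^2$-dense in $\cS^\perp$. Density persists under the three constraints of zero mean.

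It therefore suffices to treat the data $(\ve\alpha^\ve U_0(x/\ve),\alpha^\ve U_1(x/\ve),0,0)$, with fixed $U_0\in D(A)\cap\cS^\perp$ and fixed $U_1\in\mathcal N\cap\cS^\perp$ of mean zero. By the periodic Korn--Poincar\'e inequality, $(\ve U_0,U_1)$ satisfies \eqref{data} with $\sigma=\ve$ and a fixed $M$. Take $s=\ve^{2/5}$, so that $\sigma^{1/2}/s=\ve^{1/10}$ and $s^3/\ve=\ve^{1/5}$. Then \eqref{damp}, \eqref{loc} and \eqref{mono} give $\limsup\cE^\ve(t)\le C_\alpha M^2\Lambda^{-2}$ for every $\Lambda$ and $t>0$.

\emph{Step 3: the wall data in case {\rm(II)}.} The remainder also satisfies \eqref{comp}. Fix $\delta$ and the corresponding $\Omega'$. Choose $\alpha_1,\alpha\in C_0^\infty(\Omega;[0,1])$, with $\alpha_1=1$ near $\Omega'$ and $\alpha=1$ near the support of $\alpha_1$. Put $R_j(y)=(\alpha_1r_j^\ve)(\ve y)$ on $\R^3_e$.

Since $C_0^\infty(Y_e)$ is dense in $L^2(Y_e)$ and $\|r_0^\ve\|\to0$, for small $\ve$ there are fields $\Sigma=\Sigma^{\top}$ and $U_1$ with
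\[
\|\ve^{-1}E_0\be_y(R_0)-\Sigma\|+\|R_1-U_1\|\le C\delta,
\]
whose restrictions to each period lie in a fixed finite-dimensional subspace of $C_0^\infty(Y_e)$. We take them to vanish on the periods where $\alpha_1$ does. By adding multiples of one bump function, we arrange that $U_1$ and $R_1$ have the same integral over each period. Then $\|\Sigma\|_{H^1}+\|U_1\|_{H^1}\le C_\delta$. Define
\[
U_0=(A+1)^{-1}(R_0-\ve\dv_y\Sigma).
\]
We have $\langle(A+1)(R_0-U_0),\phi\rangle=(E_0\be_y(R_0)-\ve\Sigma,\be_y(\phi))$. Consequently
\[
\|R_0-U_0\|_{H^1}\le C\ve\delta,\qquad\|AU_0\|\le C_\delta\ve,\qquad\|U_0\|\to0.
\]
As a function of $x$, $U_1$ is supported in a fixed compact set and converges weakly to zero. By extension, Korn's inequality and Rellich's theorem, \eqref{data} holds with $M=C_\delta$ and some $\sigma\ge\ve$ tending to zero.

In \eqref{damp} and \eqref{loc}, now with $\iota=0$, let $\ve\to0$, then $s\to0$, and then $\Lambda\to\infty$. With \eqref{mono} this shows that $(\alpha^\ve U_0,\alpha^\ve U_1,0,0)$ is evanescent. Its energy distance from $(r_0^\ve,r_1^\ve,0,0)$ is at most $C\delta+o(1)$, and $\delta$ was arbitrary.
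\end{proof}

\section{Macroscopic equations for the reaction-diffusion-convection problem}\label{s:chem}

Let $D=D_e$ in $Y_e$ and $D=D_f$ in $Y_f$. The symmetric effective diffusion matrices are given by
\[
D^{\rm hom}_{b,j}\xi\cdot\xi=\min_{\psi\in H^1_{\rm per}(Y_e)}\int_{Y_e}D_{b,j}|\xi+\nabla_y\psi|^2dy,\qquad D^{\rm hom}\xi\cdot\xi=\min_{\psi\in H^1_{\rm per}(Y\setminus\widetilde\Gamma)}\int_YD|\xi+\nabla_y\psi|^2dy.
\]
The effective drift is $\mathrm v=\int_{Y_f}\cG(v)\,dy-\int_YD\nabla_yz\,dy$, where $z\in H^1_{\rm per}(Y\setminus\widetilde\Gamma)$ solves
\begin{equation}\label{z}
\int_YD\nabla_yz\cdot\nabla_y\psi\,dy=\int_{Y_f}\cG(v)\cdot\nabla_y\psi\,dy\qquad\text{for all }\psi\in H^1_{\rm per}(Y\setminus\widetilde\Gamma).
\end{equation}
The drift is a bounded Lipschitz function of $v\in L^2(Y_f)$. The macroscopic equations are
\begin{equation}\label{Chem}
\begin{aligned}
\vartheta_e\partial_tb-\dv(D_b^{\rm hom}\nabla b)&=\int_{Y_e}g_b(c,b,S(u))\,dy+\vartheta_\Gamma P(b),\\
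\partial_tc-\dv(D^{\rm hom}\nabla c-\mathrm vc)&=\int_{Y_e}g_e(c,b,S(u))\,dy+\vartheta_fg_f(c),
\end{aligned}
\end{equation}
with boundary fluxes $F_b(b),F_c(c)$ and initial values $b_0,c_0$. The \emph{macroscopic problem} is \eqref{Mech}, \eqref{Chem} with $\beta=b_3$. Its truncated version has $\beta=\min\{b_3,\bar b\}$. We require $b$ and $c$ to be bounded, non-negative and in $L^2(0,T;H^1(\Omega))$.

\begin{remark}
These are the equations of \cite[Theorem 7.1]{PP}, except that $z$ is defined there by a Neumann problem in $Y_f$ alone. The corrector of $c$ must be continuous across $\Gamma\setminus\widetilde\Gamma$, and \eqref{z} is what the two-scale identity in the proof of that theorem gives.
\end{remark}

\begin{lemma}\label{l:sub}
Assume A1--A5 and either {\rm(I)} or {\rm(II)}, and fix $\bar b$ and $T$. Every sequence of solutions of the truncated problem with $\ve\to0$ has a subsequence converging to a solution of the truncated macroscopic problem. The convergence is that of Theorems~\ref{thm:weak} and~\ref{thm:strong}, together with
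\begin{equation}\label{cv3}
\|b^\ve-b\|_{L^2((0,T)\times\Omega_e^\ve)}+\|c^\ve-c\|_{L^2((0,T)\times\Omega)}\to0.
\end{equation}
\end{lemma}

\begin{proof}
We argue as in \cite[Sections 4 and 7]{PP}. By \eqref{est} and Lemma~\ref{l:chem}, the extensions $\tilde b^\ve,\tilde c^\ve$ from the walls are precompact in $L^2((0,T)\times\Omega)$. The function $c^\ve-\tilde c^\ve$ vanishes on $\Gamma^\ve\setminus\widetilde\Gamma^\ve$, so it is $O(\ve)$ in $L^2$ by Poincar\'e's inequality in the cells. This gives \eqref{cv3} along a subsequence. We may also assume that $\nabla b^\ve$ and $\nabla c^\ve$ converge weakly two-scale to $\nabla b+\nabla_yb^1$ and $\nabla c+\nabla_yc^1$, with $c^1(t,x,\cdot)\in H^1_{\rm per}(Y\setminus\widetilde\Gamma)$.

Theorem~\ref{thm:strong} now applies with $\beta^\ve=\min\{b_3^\ve,\bar b\}$. By A3, A4 and the $L^\infty$ bounds,
\[
\T g(c^\ve,b^\ve,\be(u^\ve))\to g(c,b,S(u))\ \text{ in }L^1,\qquad\T(\cG(v^\ve)c^\ve)\to\cG(v)c\ \text{ in }L^2.
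\]
The traces on $\partial\Omega$ and the unfolded traces on $\Gamma$ converge strongly, by the multiplicative trace inequality. We can therefore pass to the limit with test functions $\psi(t,x)+\ve\psi^1(t,x,x/\ve)$. The terms with $\psi^1$ show that $b^1$ is the usual corrector, and that $c^1$ is the usual corrector plus $cz$. The terms with $\psi$ give \eqref{Chem}.
\end{proof}

\section{Well-posedness of the limit problem. Convergence of the whole sequence}\label{s:unique}

To compare two solutions with different tensors one needs a bound on $\be(\partial_tu)$, which finite-energy data do not provide. The viscous layers supply it for $t>0$.

\begin{lemma}\label{l:smooth}
Let $0\le\beta\le\bar b$. Every weak solution of \eqref{Mech} satisfies $t^2\|\be(\partial_tu(t))\|\le C$ for a.e. $t\in(0,T)$. The constant depends on the initial data only through their energy norm.
\end{lemma}

\begin{proof}
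By density we may assume that the data are compatible. Put $w=u'$ and $m_1=m(X',X')$, and let $\cE_1,\cD_1$ be the energy and dissipation of $(w,X')$. The function $k=1+\cD+\|F_u''\|^2+\|F_p'\|^2$ is bounded in $L^1(0,T)$. The source $f_1=F_u'-a'(u,\cdot)$ of the differentiated problem satisfies $\|f_1\|_a\le C$ and $\|f_1'\|_a^2\le C(k+\cE_1)$. Identity \eqref{id} with the weight $t^4$ therefore gives
\begin{equation}\label{t4}
t^4\cE_1(t)+\int_0^ts^4\cD_1\,ds\le C+C\int_0^ts^3\cE_1\,ds.
\end{equation}

We estimate the kinetic part of the last integral first. The equations for $v$ and $p$ give $\|v'\|_*^2+\|p'\|_{(H^1)'}^2\le Ck$. The vector $w'$ is constant in $y$ and has the same tangential trace as $v'$, so $\|w'\|\le C\|v'\|_{L^2(\Omega\times\Gamma)}$. Use \eqref{int} and $\|p'\|^2\le\|p'\|_{H^1}^{3/2}\|p'\|_{(H^1)'}^{1/2}$ to obtain
\[
m_1\le C(\cD_1+m_1)^{3/4}k^{1/4}.
\]
By Young's inequality, for every $\delta>0$,
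\begin{equation}\label{m1}
s^3m_1\le\delta s^4\cD_1+C_\delta k.
\end{equation}

For the potential part, test the differentiated equation with $X$:
\[
a(w,w)=-\frac d{dt}m(X',X)+m_1-d(X',X)+\langle f_1,w\rangle+\langle F_p',p\rangle.
\]
Here $|m(X',X)|\le Cm_1^{1/2}$ and $|d(X',X)|\le C(\cD_1+m_1)^{1/2}k^{1/2}$. The last two terms are at most $\frac12a(w,w)+Ck$. Multiply by $s^3$ and integrate by parts:
\[
\int_0^ts^3a(w,w)\le\delta t^4\cE_1(t)+\delta\int_0^ts^4\cD_1+C\int_0^ts^3m_1+C_\delta.
\]
Insert this and \eqref{m1} into \eqref{t4}, and take $\delta$ small. We obtain $t^4\cE_1(t)\le C$.
\end{proof}

\begin{lemma}\label{l:wp}
The macroscopic problem, truncated or not, has at most one weak solution on any $[0,T]$. There is $T^*\in(0,\infty]$ such that the untruncated problem is solvable on $[0,T]$ exactly when $T<T^*$. If $T^*<\infty$, then $b_3$ is unbounded on $(0,T^*)\times\Omega$.
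\end{lemma}

\begin{proof}
Let $\Delta$ denote the difference between two solutions with the same data, and put
\[
\gamma(t)=\|\Delta b\|_{L^\infty((0,t)\times\Omega)},\qquad\varrho(t)=\sup_{[0,t]}\big(\|\Delta S\|+\|\Delta v\|\big).
\]
Since $\kappa(0)=0$, we have $|\Delta E^{\rm hom}|\le Ct^2\gamma$ and $|\partial_t\Delta E^{\rm hom}|\le Ct\gamma$. The mechanical difference solves \eqref{weak} with zero data and $f=-(\Delta E^{\rm hom}\be(u),\be(\cdot))$, where $u$ is one of the two displacements. The factor $t^2$ matches the weight in Lemma~\ref{l:smooth}, so $f(0)=0$ and $\|f'\|_a\le C\gamma$. Also $\|\Delta S\|\le C\|\be(\Delta u)\|+C\|\Delta\cF\|_{L^\infty}$. By \eqref{est},
\[
\varrho(t)\le C\int_0^t\gamma\,ds.
\]

Test the difference of the equations \eqref{Chem} with $(\Delta b,\Delta c)$. By A4 and \eqref{pot} below, $\|\Delta b(t)\|+\|\Delta c(t)\|\le C\varrho(t)$. If $\varrho(t)>0$, the function $r=\Delta b/\varrho(t)$ thus solves on $(0,t)$ a parabolic system with zero data, boundary flux at most $C|r|$, and right side at most $\Xi(1+|r|)$, where $\|\Xi\|_{L^\infty(L^2)}\le C$. The iteration in the Appendix gives $|r|\le C$. Hence $\gamma\le C\varrho$, and Gronwall's inequality proves uniqueness.

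Apply Lemmas~\ref{l:ex} and~\ref{l:sub} to the prepared data in the proof of Theorem~\ref{thm:strong}, which satisfy (I). This gives a global solution of each truncated macroscopic problem. We enlarge $B$ so that it also bounds the solutions of \eqref{Chem} when $\|S(u)\|\le N$.

Suppose that an untruncated solution with bounded $b_3$ exists on $[0,T_0)$, where $0\le T_0<\infty$. For large $\bar b$ it agrees there with the truncated solution. Hence
\[
Q(T_0)=\int_0^{T_0}\!\!\int_{\Omega\times Y_e}|\partial_tE|\,|S(u)|^2
\]
is finite and independent of $\bar b$. Take $C_0$ from \eqref{C0} for the interval $(0,T_0+1)$, put $N^2=C_0(2+Q(T_0))$, and choose $\bar b\ge B(N,T_0+1)$. By \eqref{C0}, the truncated solution has $\|S(u)\|\le N$ slightly beyond $T_0$. The truncation is inactive there, so the solution continues past $T_0$. This proves the remaining assertions.
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
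Assume A1--A5 and either {\rm(I)} or {\rm(II)}, and let $T<T^*$. For all small $\ve$, problem \eqref{chem}--\eqref{mech} has a weak solution on $[0,T]$. Every family of weak solutions converges, as $\ve\to0$, to the unique solution of the macroscopic problem \eqref{Mech}, \eqref{Chem}:
\begin{align*}
&b^\ve\to b,\quad c^\ve\to c&&\text{in the sense of \eqref{cv3}},\\
&\tilde u^\ve\to u&&\text{in }C([0,T];L^2(\Omega)),\\
&(\be(u^\ve),\partial_tu^\ve,v^\ve,p^\ve)\to(S(u),\partial_tu,v,p)&&\text{strongly two-scale on }(0,T),\\
&(\nabla p^\ve,\ve\be(v^\ve))\to(G,\be_y(v))&&\text{strongly two-scale on }(t_0,T)\text{ for all }t_0>0.
\end{align*}
For prepared data one may take $t_0=0$.
\end{theorem}

\begin{proof}
Put $N^2=C_0(2+Q(T))$ and $\bar b=B(N,T)$. The macroscopic solution then solves the truncated macroscopic problem. Consider microscopic solutions of either the original or the truncated problem. We claim that $\|\be(u^\ve)\|<N$ on $[0,T]$ for small $\ve$.

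Otherwise, along a sequence, there is a first time $t_\ve$ with $\|\be(u^\ve(t_\ve))\|=N$, and $t_\ve\to t_*$. By Lemma~\ref{l:chem}, $b_3^\ve\le\bar b$ up to $t_\ve$, so the two problems coincide there. Fix $\delta>0$. If $t_*>\delta$, Lemmas~\ref{l:sub} and~\ref{l:wp} give strong two-scale convergence of the strain to $S(u)$ on $(0,t_*-\delta)$. On the rest of $(0,t_\ve)$ we use \eqref{Et}. In all cases \eqref{C0} yields
\[
N^2\le C_0\big(1+Q(T)+CN^2\delta\big),
\]
which is false for small $\delta$.

Hence $b_3^\ve\le\bar b$ for small $\ve$, and the original and truncated problems have the same solutions. Existence follows from Lemma~\ref{l:ex}, and convergence of the whole family from Lemmas~\ref{l:sub} and~\ref{l:wp}.
\end{proof}

\begin{remark}
The theorem in \cite{PP} is stated for arbitrary $T$. Its proof uses a uniform bound on $\partial_tE^\ve$, a quantity that involves $b_3^\ve$, and we have not assumed such a bound. Whenever $b_3^\ve$ is uniformly bounded on $(0,T)$, as stated in \cite[Lemma 3.2]{PP}, Lemmas~\ref{l:sub} and~\ref{l:wp} show that $T<T^*$. For finite-energy data we claim neither a rate of convergence nor uniqueness at fixed $\ve$.
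\end{remark}

\section{Necessity of the conditions. Existence and absence of silent modes}\label{s:sharp}

To detect persistent waves we use the admissible model
\begin{equation}\label{test}
\begin{gathered}
E(y,\cdot)\equiv E_0(y),\qquad g_b=(b_1H(\xi),0,0),\quad H(\xi)=\sqrt{1+|\xi|^2}-1,\qquad b_0=(1,0,0),\\
g_e=g_f=F_c=F_p=0,\qquad P=F_b=F_u=0.
\end{gathered}
\end{equation}
Here $b_3=0$, so $T^*=\infty$. For a silent mode $W$ and $\alpha\in C_0^\infty(\Omega)$ put
\[
I^\ve(t)=\rho_e\int_{\Omega_e^\ve}\alpha\,\partial_tu^\ve\cdot W(x/\ve)\,dx,\qquad J^\ve(t)=\int_{\Omega_e^\ve}\alpha\,\be(u^\ve):(E_0\be_y(W))(x/\ve)\,dx.
\]

\begin{theorem}\label{thm:nec}
Assume A1--A5 and \eqref{test}. Suppose that, for some $T>0$, $b^\ve$ converges in the sense of \eqref{cv3} to the macroscopic solution. Then $\T\be(u^\ve)\to S(u)$ in measure on $(0,T)\times\Omega\times Y_e$, and $I^\ve(0),J^\ve(0)\to0$ for all $W$ and $\alpha$.
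\end{theorem}

\begin{proof}
Test the equations for $b_1^\ve$ and $b_1$ with $T-t$. Since $b_1^\ve\to b_1$ and the strain is bounded in $L^2$,
\[
\int(T-t)\,b_1\big[H(\T\be(u^\ve))-H(S(u))\big]\,dy\,dx\,dt\to0.
\]
By Theorem~\ref{thm:weak} we may subtract $\nabla H(S(u)):(\T\be(u^\ve)-S(u))$ inside the bracket. As $b_1\ge1$ and $H$ is strictly convex, the strain converges in measure.

Test \eqref{weak} with $(\alpha W(x/\ve),0,0)$. Also test \eqref{silent} with $\alpha u^\ve$ and differentiate in time. These two steps give
\[
(I^\ve)'=-\ve^{-1}J^\ve+O(1),\qquad(J^\ve)'=\ve^{-1}\omega^2I^\ve+O(1).
\]
The remainders are linear in $\be(u^\ve)$, $\nabla p^\ve$ and $\partial_tu^\ve$, and are bounded in $L^2(0,T)$. Thus $Z_\pm=\omega I^\ve\pm iJ^\ve$ satisfy $Z_\pm(t)=e^{\pm i\omega t/\ve}Z_\pm(0)+O(t^{1/2})$, and
\[
\frac{2i}s\int_0^sJ^\ve(t)e^{\mp i\omega t/\ve}dt=\pm Z_\pm(0)+O(s^{1/2}+\ve/s).
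\]
After unfolding, the test field in $J^\ve$ is independent of $t$ and bounded by $C|\be_y(W)|$. By Vitali's theorem we may replace $\T\be(u^\ve)$ by $S(u)$ on the left. The Riemann--Lebesgue lemma in $L^2(\Omega\times Y_e)$ then shows that the left side tends to zero. Hence $\limsup|Z_\pm(0)|\le Cs^{1/2}$ for every small $s>0$.
\end{proof}

Fix the geometry and $E_0$. We say that a family of mechanical data satisfying A5 \emph{homogenizes} if the conclusion of Theorem~\ref{thm:main} holds for it in every model satisfying A1--A5 with $E(\cdot,0)=E_0$.

\begin{corollary}\label{cor:iff}
\begin{itemize}
\item[\rm(a)] Suppose that $\be(u_0^\ve)$ and $u_1^\ve$ converge strongly two-scale. Then the data homogenize if and only if \eqref{orth} holds.
\item[\rm(b)] All $\ve$-independent finite-energy data homogenize if and only if every periodic silent mode has zero mean stress, $\int_{Y_e}E_0\be_y(W)\,dy=0$.
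\item[\rm(c)] All data satisfying \eqref{comp} homogenize if and only if there are no silent modes.
\end{itemize}
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm:main}. In (a), for periodic $W$ the limits of $J^\ve(0)$ and $I^\ve(0)/\rho_e$ are the two expressions in \eqref{orth} integrated against $\alpha$, so Theorem~\ref{thm:nec} gives necessity. Part (b) is the case $S_0=\be(u_0)(x)$, $w_0=u_1(x)$.

For (c), let $W$ be a silent mode and $\alpha\ne0$. Take $u_1^\ve$ to be the real or the imaginary part of $\alpha W(x/\ve)$, and let the other mechanical data vanish. Both families satisfy A5 and \eqref{comp}. If $I^\ve(0)\to0$ for both, then $\int\alpha^2|W(x/\ve)|^2dx\to0$, which is false.
\end{proof}

The obstruction in (b) does occur.

\begin{theorem}
There are a ball $Y_f$ and a smooth periodic tensor $E_0$ that admit a periodic silent mode with $\int_{Y_e}\tr(E_0\be_y(W))\,dy\ne0$. Consequently, in the model \eqref{test} with data $(u_0,u_1,v_0,p_0)=(x,0,0,0)$, the densities $b^\ve$ do not converge to the macroscopic solution on any interval $(0,T)$.
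\end{theorem}

\begin{proof}
Let $Y=(-\pi,\pi)^3$ and $Y_f=B_r$, with $r$ small. We use Lebesgue measure in this proof. For any functions $\varphi,\Psi$, the fields
\[
W=\nabla\varphi,\qquad\Sigma=(\Delta\Psi-\varphi)I-\nabla^2\Psi
\]
satisfy $-\dv\Sigma=W$; here $\Delta$ is the Laplacian. The choice
\[
\varphi_0=\sum_i(1-\cos y_i)=\tfrac12|y|^2+O(|y|^4),\qquad\Psi_0=\sum_i\big(\tfrac34y_i^2+\cos y_i-1\big)=\tfrac14|y|^2+O(|y|^4)
\]
gives periodic fields $W_0,\Sigma_0$ with $\Sigma_0=\be_y(W_0)=\operatorname{diag}(\cos y_i)$. We modify them near the ball.

Let $\chi$ be smooth, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Let $\gamma$ be smooth and non-decreasing on $[1,\infty)$, with $\gamma(1)=0$, $\gamma'(1)>0$ and $\gamma=1$ on $[2,\infty)$. With $\varrho=|y|/r$, put
\begin{align*}
\varphi&=\varphi_0+\chi(\varrho)\big(\tfrac12|y|^2-\varphi_0\big),\\
\Psi&=\Psi_0+\chi(\varrho)\big(\tfrac14|y|^2-\Psi_0\big)+\frac{r^2}2\Big(1-\frac{r^2}2\Big)\int_\varrho^\infty s(1-\gamma(s))\,ds.
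\end{align*}
For $1\le\varrho\le2$ both functions are radial, $W=y$, and the radial stress equals
\[
\frac2{|y|}\partial_{|y|}\Psi-\varphi=1+\big(1-\tfrac12r^2\big)(\gamma-1)-\tfrac12|y|^2.
\]
It vanishes at $|y|=r$. Thus $\Pi_\tau W=0$ and $\Sigma n=0$ on $\Gamma$.

Write $e=\be_y(W)$. For $1\le\varrho\le4$ the stress $\Sigma$ is bounded uniformly in $r$, $e=I+O(r^2)$, and $\tr\Sigma=3\gamma+\varrho\gamma'+O(r^2)$. Hence $\Sigma:e>0$ in this shell when $r$ is small. In the shell define
\[
E_0=\operatorname{Id}-\frac{e\otimes e}{|e|^2}+\frac{\Sigma\otimes\Sigma}{\Sigma:e}.
\]
This operator on symmetric matrices is symmetric and positive definite, and maps $e$ to $\Sigma$. It equals $\operatorname{Id}$ for $\varrho\ge3$. Extend it by $\operatorname{Id}$ outwards, and smoothly and positively into $B_r$. Then $W$ is a periodic silent mode, with $\rho_e\omega^2=1$.

Finally, $\int_Y\Sigma_0=0$, and $\Sigma=\Sigma_0$ outside $B_{3r}$. Integration by parts against $y$ gives
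\[
\int_{Y_e}\tr\Sigma=\int_{B_{3r}\setminus B_r}y\cdot W-\int_{B_{3r}}y\cdot W_0=-\frac{4\pi}5r^5+O(r^7)\ne0.
\]
The last assertion follows from Theorem~\ref{thm:nec}, since $\be(u_0)=I$.
\end{proof}

Such examples are exceptional. We say that $E_0$ has the unique continuation property if every weak solution of $\dv(E_0\be(W))+\lambda W=0$ in $\R^3$ that vanishes on an open set is zero. This holds for real analytic tensors, in particular constant ones, by analyticity of solutions. It also holds for smooth isotropic tensors \cite{DR}.

\begin{theorem}
Let $E_0$ be smooth with the unique continuation property, and let $2\le k\le\infty$. Consider the membranes that are normal graphs over a fixed smooth membrane, with graph function in $C^k$ and small in $C^2$. Those without silent modes form a dense $G_\delta$ set in the $C^k$ topology.
\end{theorem}

\begin{proof}
Let $\mathcal M_\Lambda$ be the set of membranes that have a silent mode with $\omega\le\Lambda$. It is closed in the $C^2$ topology. Indeed, pull $L^2$-normalized modes back to the limit cell by diffeomorphisms that tend to the identity in $C^1$ and equal it near $\partial Y$. The modes are bounded in $H^1$ and the normals converge uniformly. A subsequence thus converges to a non-zero quasi-periodic solution of \eqref{silent}. Its frequency is positive, as in the proof of Lemma~\ref{l:obs}.

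Let $k<\infty$. Membranes that are nowhere of class $C^{k,1/2}$ are dense in $C^k$. Suppose that one of them carries a silent mode $W$. Since $\Gamma\in C^{k-1,1/2}$, Schauder regularity for the traction problem gives $W\in C^{k-1,1/2}$ up to $\Gamma$ \cite{ADN,Mo}. Suppose that the real or imaginary part $W_1$ of $W$ is non-zero at a point of $\Gamma$. Near that point $n=\pm W_1/|W_1|\in C^{k-1,1/2}$, so $\Gamma$ is locally $C^{k,1/2}$, a contradiction. Hence both $W$ and its traction vanish on $\Gamma$. Its extension by zero solves the equation in $\R^3$, and so $W=0$.

Thus $\mathcal M_\Lambda$ is nowhere dense for finite $k$. For $k=\infty$, first approximate in $C^j$, with $j$ arbitrary, by a membrane outside $\mathcal M_\Lambda$. Then smooth it, staying outside this closed set. Baire's theorem completes the proof.
\end{proof}

\begin{remark}
The restriction on sub-cellular oscillation in \eqref{comp} cannot be dropped, whatever the shape of the cells. Take the model \eqref{test} with $E_0$ constant and isotropic, of shear wave speed $c_s$. Let $\zeta(y_3)\not\equiv0$ be smooth, periodic and supported in slabs that miss the cells. For $0\ne\alpha\in C_0^\infty(\Omega)$ put
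\[
u^\circ=\ve^2\alpha(x)\,\zeta(x_3/\ve)\sin\big((x_1-c_st)/\ve^2\big)\,(0,1,0).
\]
Then $\rho_e\partial_t^2u^\circ-\dv(E_0\be(u^\circ))$ and $\partial_tu^\circ$ are bounded, so $(u^\circ,0,0)$ solves \eqref{weak} with $f=0$ and $\|h\|_d\le C$. The true solution with the same data satisfies $\|\be(u^\ve-u^\circ)(t)\|\le Ct^{1/2}$. However, $\|\be(u^\circ(t))\|_{L^1}$ stays away from zero, while the macroscopic displacement vanishes. The strain therefore does not converge in measure to $S(u)$. By Theorem~\ref{thm:nec}, $b^\ve$ does not converge to the macroscopic solution.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{l:lin}]
We follow the scheme of \cite[Chapter 3, Section 8]{LM}. For uniqueness, let the data and sources vanish. Put $\mathcal X=\int_0^tX$, and test on $(0,s)$ with $\Phi(t)=\int_t^s\mathcal X$. Integration by parts gives
\[
\tfrac12m(\mathcal X(s),\mathcal X(s))+\tfrac12a(0;\phi(0),\phi(0))+\int_0^sd(\mathcal X,\mathcal X)=-\tfrac12\int_0^sa'(\phi,\phi).
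\]
Write $\phi(t)=\int_0^su-\int_0^tu$. Gronwall's inequality gives $\mathcal X=0$ on a short interval, and we iterate.

For $\lambda>0$ the form $m(X,\Phi)+\lambda d(X,\Phi)+\lambda^2a(0;w,\phi)$ is coercive on $\cV$. By the Lax--Milgram lemma, one implicit Euler step for the problem frozen at $t=0$ is solvable for all data, and its result is compatible. For zero sources this shows that the frozen generator is maximal dissipative up to a shift, and hence densely defined. The compatible data are a translate of its domain, so they are dense.

For compatible data and sources as in (b), use a Galerkin basis of $\cV$ whose first space contains $X(0)$, and set $u_j=u(0)+\int_0^tw_j$. Then $X_j'(0)$ is the $m$-orthogonal projection of $X'(0)$. Test the equation with $X_j$ and the differentiated equation with $X_j'$, integrating the $f$-terms by parts in time. Gronwall's inequality bounds both energies and both dissipations. The limit solves both equations and has $X\in L^2(0,T;\cV)$. We may thus test with $X$, which gives \eqref{id}, and then \eqref{est} and \eqref{mono}. Part (a) follows by approximating the data and sources. Uniqueness identifies $(u',X')$ with the weak solution in (b).
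\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:chem}]
As in \cite[Lemma 10.1]{PP}, we use the iteration of Alikakos \cite{Ali}. The inequality $\|\psi\|_{L^6}\le C\|\psi\|_{H^1}$ is uniform on $\Omega_e^\ve$ by extension. It is also uniform on $\Omega\setminus\widetilde\Gamma^\ve$: the function $\psi-\tilde\psi$ vanishes on a fixed part of each membrane, and so obeys the scale-invariant Sobolev inequality in each cell. Consequently, if $\|\Xi\|\le C$, then for every $\delta>0$,
\begin{equation}\label{pot}
\int\Xi\psi^2+\int_{\partial\Omega}\psi^2+\ve\int_{\Gamma^\ve}\psi^2\le C\|\psi\|_{H^1}^{9/5}\|\psi\|_{L^1}^{1/5}\le\delta\|\psi\|_{H^1}^2+C\delta^{-9}\|\psi\|_{L^1}^2.
\end{equation}

Consider a bounded solution $r$ of a diagonal system of the form \eqref{chem} or \eqref{Chem}, with bounded drift. Suppose that the right sides are at most $\Xi(1+|r|)$, with $\Xi\in L^\infty(0,T;L^2)$, and that the flux functions are at most $C(1+|r|)$. For $k=2,4,8,\dots$ test with $|r_i|^{k-2}r_i$, and put $\psi=(|r_i|^{k/2})_i$. Young's inequality and \eqref{pot}, with $\delta$ of order $k^{-2}$, give
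\[
\|\psi(t)\|^2+\int_0^t\|\nabla\psi\|^2\le C^k+Ck^{20}\int_0^t\big(1+\|\psi\|_{L^1}^2\big).
\]
For $k=2$, Gronwall's inequality gives the $L^\infty(L^2)$ and $L^2(H^1)$ bounds. For larger $k$, the numbers $Z_k=1+\sup_t\|\psi\|^2$ satisfy $Z_k\le C^k+Ck^{20}Z_{k/2}^2$. Hence $Z_k^{1/k}$ is bounded, which is the $L^\infty$ estimate. The equations then bound $\partial_tr$ in $L^2((H^1)')$, and the estimate for time shifts follows by interpolation.

Testing the difference of two solutions with itself, and using A4 and \eqref{pot}, gives uniqueness and continuous dependence. For existence, evaluate the reaction and flux functions at the projection of $r$ onto a large box $[0,R]^4$. They become Lipschitz with weight $1+|\be(u)|$, and \eqref{pot} gives a solution by contraction. This solution is bounded, since its right sides lie in $L^\infty(L^2)$ and its fluxes are bounded. Testing with negative parts shows that it is non-negative. The $L^\infty$ estimate is independent of $R$, so the projection is inactive for large $R$.
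\end{proof}

\end{document}
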